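# A short proof of the Bahturin–Zaicev theorem on graded involutions of matrix algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahturin and Zaicev found a normal form for the degree-preserving involutions $X\mapsto\Phi^{-1}X^\top\Phi$ of a matrix algebra graded by an abelian group. We give a short proof that uses only linear algebra. The key observation is that the involution preserves degrees exactly when $\Phi$ is homogeneous for a second grading of the space of matrices. This forces $\Phi$ to have one nonzero block in each block row, and the normal form follows at once. We also prove the required decomposition of the graded algebra, so no result about graded algebras is assumed.

## 1. The theorem

Throughout, $F$ is an algebraically closed field of characteristic different from $2$, and $G$ is an abelian group with identity $e$. The algebra $R=M_n(F)$ is $G$-graded: $R=\bigoplus_{g\in G}R_g$ and $R_gR_h\subseteq R_{gh}$. A linear map $R\to R$ is *graded* if it maps each $R_g$ into itself.

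An $F$-linear involution of $R$ has the form
$$X^*=\Phi^{-1}X^\top\Phi,\qquad \Phi^\top=\omega\Phi,\qquad \omega=\pm1 .$$
It is of *transpose* type if $\omega=1$ and *symplectic* if $\omega=-1$. A change of basis $X\mapsto P^{-1}XP$ replaces $\Phi$ by $P^\top\Phi P$. If $P\in R_e$, this conjugation is graded.

**Pauli gradings.** Put
$$A=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Let $T\cong\mathbb Z_2^{2r}$, $r\ge0$, be a subgroup of $G$ with basis $a_1,b_1,\dots,a_r,b_r$. For $t=\prod a_i^{\alpha_i}b_i^{\beta_i}$ with $\alpha_i,\beta_i\in\{0,1\}$, put
$$X_t=A^{\alpha_1}B^{\beta_1}\otimes\dots\otimes A^{\alpha_r}B^{\beta_r}.$$
These matrices form a basis of $M_{2^r}(F)$, and
$$X_sX_t=\pm X_{st},\qquad X_t^\top=\varepsilon(t)X_t\quad\text{with }\varepsilon(t)=\pm1 .$$
Setting $\deg X_t=t$ defines a *Pauli grading* with support $T$.

**Standard gradings.** We call the grading of $R$ *standard* if $R=M_m(F)\otimes M_{2^r}(F)$ and, for some tuple $(\gamma_1,\dots,\gamma_m)\in G^m$,
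$$\deg(E_{ij}\otimes X_t)=\gamma_i^{-1}\gamma_j\,t. \tag{1}$$
The two tensor factors are the "elementary" and "fine" components of [BZ]. The tuple is *reduced* if any two of its entries are either equal or in different cosets of $T$.

**Normal form.** Write $g^{(p)}$ for $g$ repeated $p$ times. The tuple and the matrix $\Phi$ are in *normal form of sign $\omega$* if the tuple is
$$\bigl(g_1^{(p_1)},\dots,g_l^{(p_l)},\ (g'_{l+1})^{(p_{l+1})},(g''_{l+1})^{(p_{l+1})},\dots,(g'_k)^{(p_k)},(g''_k)^{(p_k)}\bigr)$$
and $\Phi$ is the block-diagonal matrix
$$\Phi=(S_1\otimes X_{t_1})\oplus\dots\oplus(S_k\otimes X_{t_k}),\qquad t_i\in T,$$
subject to three conditions.

- **(N1)** Each $S_i$ is one of $I$, $\begin{pmatrix}0&I\\I&0\end{pmatrix}$, $\begin{pmatrix}0&I\\-I&0\end{pmatrix}$. For $i\le l$ it has size $p_i$. For $i>l$ it has size $2p_i$ and is one of the last two.
- **(N2)** $g_1^2t_1=\dots=g_l^2t_l=g'_{l+1}g''_{l+1}t_{l+1}=\dots=g'_kg''_kt_k$.
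- **(N3)** $S_i^\top=\omega\,\varepsilon(t_i)S_i$ for all $i$. That is, $S_i$ and $X_{t_i}$ have the same symmetry if $\omega=1$, and opposite symmetries if $\omega=-1$.

**Theorem** (Bahturin–Zaicev [BZ, Theorem 3]).

**(a)** *If $R$ has a graded involution, then in a suitable basis of $F^n$ the grading is standard, with a reduced tuple.*

**(b)** *Suppose the grading is standard with a reduced tuple, and let $X^*=\Phi^{-1}X^\top\Phi$ be a graded involution, with $\Phi^\top=\omega\Phi$. After reordering the tuple and conjugating by an invertible element of $R_e$, the tuple and $\Phi$ are in normal form of sign $\omega$. The summands of $\Phi$ correspond to the $*$-simple components of $R_e$. These are isomorphic to $M_{p_i}(F)$ for $i\le l$, and to $M_{p_i}(F)\oplus M_{p_i}(F)$ for $i>l$.*

**(c)** *Conversely, suppose the grading is standard, and its tuple and $\Phi$ are in normal form of sign $\omega$. Then $X\mapsto\Phi^{-1}X^\top\Phi$ is a graded involution, of transpose type if $\omega=1$ and symplectic if $\omega=-1$.*

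In [BZ] the group $G$ is finite. As in [BK], we do not need this assumption.

## 2. Earlier proofs, and what is new

Bahturin, Sehgal and Zaicev [BSZ] decomposed a graded matrix algebra into an elementary and a fine tensor factor. The description of graded involutions in [BShZ] is valid when both factors are invariant under the involution. The general case was settled in [BZ]; see also [BG]. I know of two methods of proof. Both start from the structure theory of graded matrix algebras.

**The centralizer method** [BZ] classifies the involution on $R_e$ and shows that certain copies of the fine factor in the centralizer of $R_e$ are invariant. It then determines the antiautomorphisms of these copies, reassembles $\Phi$, and checks (N2) case by case. Bahturin and Kochetov [BK, Theorems 2.10 and 2.11] streamline the result, relying on [BZ, Lemma 6 and Proposition 1] for the block form of $\Phi$.

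**The sesquilinear method** is due to Elduque [E, §3] and is the simplest earlier proof I know. It is developed in [EK, §2.4], [BKR] and [EKR, §3], and is also the method followed in the recent paper [GS]. One writes $R=\operatorname{End}_D(\mathcal V)$ for a graded division algebra $D$, and then proceeds in four steps.

1. Construct an antiautomorphism of $D$ and a nondegenerate homogeneous sesquilinear form $\mathcal V\times\mathcal V\to D$ whose adjoint map is $*$.
2. Prove that this pair is unique up to a homogeneous element of $D$, and deduce that the form is hermitian or skew-hermitian.
3. Determine the graded antiautomorphisms of $D$, and adjust the pair so that its antiautomorphism is transposition.
4. Decompose the form over $D$.

This method also applies over other fields and to more general algebras, which we do not consider here.

**The new proof** works with the given matrix $\Phi$. Steps 1–3 are replaced by Lemma 1, a comparison of components in the linear equation $X^\top\Phi=\Phi X^*$. That lemma gives the block shape of $\Phi$, the factors $X_{t_i}$, condition (N2) and the converse. Step 4 reduces to the following fact: an invertible symmetric matrix over $F$ is congruent to $I$, and an invertible skew-symmetric one is congruent to $\begin{pmatrix}0&I\\-I&0\end{pmatrix}$.

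We need no theory of graded modules, no forms over $D$, and no classification of the antiautomorphisms of $D$ or of $*$-simple algebras. Part (a) is proved directly in Section 4, without quoting the graded Wedderburn theorem or the classification of division gradings.

**Credit for the ingredients.** The conclusion of Lemma 1 is the matrix counterpart of the homogeneity of Elduque's form. What is new is its direct derivation. Comparing homogeneous components is a known device for inner automorphisms ([BKR, Lemma 1], [RE]). It does not apply to $\Phi$ as it stands, because transposition need not be graded and $\Phi$ need not be homogeneous. The second grading removes this obstacle.

Section 4 adapts the familiar idempotent proof of Wedderburn's theorem (see [Br]), shortened by graded von Neumann regularity (see [H]). The arguments in Lemma 3 are taken from [E, §3] and are given in full.

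## 3. Proof of (b) and (c)

Let the grading be standard. Formula (1) assigns degrees to matrices regarded as operators. Since $\Phi$ is the matrix of a bilinear form, we also introduce the *weight*
$$\operatorname{wt}(E_{ij}\otimes X_t)=\gamma_i\gamma_j\,t .$$
Let $W_w$ be the span of the basis elements of weight $w$. Then $R=\bigoplus_{w\in G}W_w$ as a vector space.

**Lemma 1.** *Let $\Phi$ be an invertible matrix. The map $\varphi(X)=\Phi^{-1}X^\top\Phi$ is graded if and only if $\Phi\in W_w$ for some $w\in G$.*

*Proof.* For $X\in R_g$ we have
$$W_wX\subseteq W_{wg},\qquad X^\top W_w\subseteq W_{wg}. \tag{2}$$
The first inclusion holds because the nonzero products of basis elements are
$$(E_{ij}\otimes X_s)(E_{jc}\otimes X_t)=\pm E_{ic}\otimes X_{st},$$
and $(\gamma_i\gamma_js)(\gamma_j^{-1}\gamma_ct)=\gamma_i\gamma_cst$. The second is the transpose of the first, since transposition preserves weights.

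Suppose $\varphi$ is graded, and write $\Phi=\sum_w\Phi_w$ with $\Phi_w\in W_w$. For $X\in R_g$, take the component of weight $wg$ in $X^\top\Phi=\Phi\,\varphi(X)$. By (2),
$$X^\top\Phi_w=\Phi_w\,\varphi(X)=\Phi_w\Phi^{-1}X^\top\Phi .$$
Thus $\Phi_w\Phi^{-1}$ commutes with $X^\top$ for every homogeneous $X$, so it is a scalar. Choosing $w$ with $\Phi_w\ne0$ gives $\Phi\in W_w$.

Conversely, let $\Phi\in W_w$ and $X\in R_g$, and write $\varphi(X)=\sum_hY_h$ with $Y_h\in R_h$. By (2), $\Phi Y_h\in W_{wh}$, while $\sum_h\Phi Y_h=X^\top\Phi\in W_{wg}$. Hence $Y_h=0$ for $h\ne g$. ∎

**Proof of (c).** By (N1), $\Phi$ is invertible. By (N3), $\Phi^\top=\omega\Phi$, so $\Phi$ defines an involution of the stated type. By (N1) and (N2), all basis elements occurring in $\Phi$ have the same weight. Lemma 1 shows that the involution is graded. ∎

**Proof of (b).** Order the tuple as $(h_1^{(q_1)},\dots,h_N^{(q_N)})$, with the $h_i$ in different cosets of $T$. Partition matrices into $N\times N$ blocks accordingly. By (1), $R_e$ consists of the matrices
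$$P=(P_1\otimes I)\oplus\dots\oplus(P_N\otimes I),\qquad P_i\in M_{q_i}(F). \tag{3}$$

By Lemma 1, $\Phi\in W_w$ for some $w$. So $X_t$ can occur in the $(i,j)$ block of $\Phi$ only if
$$h_ih_jt=w. \tag{4}$$
For each $i$, equation (4) has at most one solution $(j,t)$ with $t\in T$, because the $h_j$ lie in different cosets. It has at least one, because $\Phi$ has no zero row. Call the solution $(\pi i,\,t_i)$. Since (4) is symmetric in $i$ and $j$, we have $\pi^2=\mathrm{id}$ and $t_{\pi i}=t_i$.

Thus the only nonzero blocks of $\Phi$ are blocks $K_i\otimes X_{t_i}$ in the positions $(i,\pi i)$, one in each block row and block column. As $\Phi$ is invertible, each $K_i$ is square and invertible. The equation $\Phi^\top=\omega\Phi$ says that
$$K_{\pi i}=\delta_iK_i^\top,\qquad\text{where }\delta_i=\omega\,\varepsilon(t_i). \tag{5}$$

Conjugation by an invertible matrix (3) replaces $K_i$ by $P_i^\top K_iP_{\pi i}$. Choose the $P_i$ separately on each orbit of $\pi$.

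- If $\pi i=i$, then $K_i$ is symmetric or skew-symmetric by (5). Choose $P_i$ so that $K_i$ becomes $I$ if $\delta_i=1$, and $\begin{pmatrix}0&I\\-I&0\end{pmatrix}$ if $\delta_i=-1$.
- On an orbit $\{i,\pi i\}$ with $i<\pi i$, take $P_i=I$ and $P_{\pi i}=K_i^{-1}$. Then $K_i$ becomes $I$ and $K_{\pi i}$ becomes $\delta_iI$. This orbit contributes the summand $\begin{pmatrix}0&I\\\delta_iI&0\end{pmatrix}\otimes X_{t_i}$.

List the fixed points of $\pi$ first and then the pairs. The tuple and $\Phi$ now have the required shape, and (N1) and (N3) hold. Condition (N2) is equation (4).

Finally, let $e_i$ be the identity of the $i$-th simple factor of $R_e$. Then $e_i^\top\Phi=\Phi e_{\pi i}$, so $e_i^*=e_{\pi i}$. Hence the $*$-simple components of $R_e$ correspond to the orbits of $\pi$, as claimed. ∎

## 4. Proof of (a)

Now the grading of $R=\operatorname{End}(V)$, $V=F^n$, is arbitrary. Comparing components in $Ix=x$ for homogeneous $x$ shows that the degree $e$ component of $I$ is a left identity. Hence $I\in R_e$.

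Call a nonzero idempotent $f\in R_e$ *primitive* if it is the only nonzero idempotent in $fR_ef$. If there is another one, $f'$, then $f=f'+(f-f')$ is a sum of orthogonal idempotents of $R_e$ of smaller rank. We can therefore write $I=f_1+\dots+f_m$ with the $f_i$ primitive and pairwise orthogonal.

**Lemma 2.** *Let $f,f'$ be primitive. Then $fRf'$ contains a nonzero homogeneous element. For every such element $u$ there is $v\in f'Rf$, of degree $(\deg u)^{-1}$, with $uv=f$ and $vu=f'$.*

*Proof.* The space $fRf'\cong\operatorname{Hom}(f'V,fV)$ is nonzero, and it is spanned by the elements $fxf'$ with $x$ homogeneous. Let $u\in fRf'$ be nonzero of degree $g$. Like every matrix, $u$ satisfies $uvu=u$ for some $v\in R$. This equation remains true if we replace $v$ by its component of degree $g^{-1}$, and then by $f'vf$. Now $uv\in fR_ef$ and $vu\in f'R_ef'$ are nonzero idempotents, so they equal $f$ and $f'$. ∎

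**Lemma 3.** *Suppose $R$ has a graded involution $*$. Let $f$ be primitive, and let $D=fRf=\operatorname{End}(fV)$. Then any two homogeneous elements of $D$ commute or anticommute. In a suitable basis of $fV$, the grading of $D$ is a Pauli grading.*

*Proof.* By Lemma 2, nonzero homogeneous elements of $D$ are invertible in $D$. If $x,y\in D_g$ are nonzero and $\mu$ is an eigenvalue of $x^{-1}y$ on $fV$, then $y-\mu x$ is homogeneous and singular, hence zero. So $\dim D_g\le1$ for all $g$.

The idempotent $f^*$ is also primitive. Take $u,v$ from Lemma 2 with $f'=f^*$. Then $\tau(x)=ux^*v$ is a graded antiautomorphism of $D$, so it multiplies each homogeneous element by a nonzero scalar. For nonzero homogeneous $x,y\in D$ we have $xy=\lambda yx$ for some $\lambda\in F$, because both products are nonzero and have the same degree. Applying $\tau$ gives $yx=\lambda xy$. Hence $\lambda=\pm1$, which is the first assertion. In particular, the square of a homogeneous element is central, hence scalar.

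Let $d=\dim fV$. If $d=1$, the grading is the Pauli grading with $r=0$. If $d>1$, then $D$ is not commutative, so it contains nonzero homogeneous $x,y$ with $xy=-yx$. Scale them so that $x^2=y^2=1$. Then $fV$ is the direct sum of the $(\pm1)$-eigenspaces of $x$, and $y$ interchanges them. Take a basis of the $(-1)$-eigenspace, followed by its image under $y$. In this basis,
$$x=A\otimes I,\qquad y=B\otimes I .$$

The centralizer of $x$ and $y$ is $I_2\otimes M_{d/2}(F)$. It is a graded subalgebra, since $x,y$ are homogeneous and $G$ is abelian. Its nonzero homogeneous elements are again invertible, and they commute or anticommute. So we can repeat the last step inside it.

Eventually we obtain $D=M_2(F)^{\otimes r}$, where the copies of $A$ and $B$ in the $i$-th factor are homogeneous. Their degrees $a_i,b_i$ satisfy $a_i^2=b_i^2=e$. The $4^r$ products $A^{\alpha_1}B^{\beta_1}\otimes\dots\otimes A^{\alpha_r}B^{\beta_r}$ are linearly independent and $\dim D_g\le1$, so their degrees are distinct. Thus the $a_i,b_i$ form a basis of a subgroup $T\cong\mathbb Z_2^{2r}$, and the grading is a Pauli grading. ∎

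**Proof of (a).** Apply Lemma 3 to $f=f_1$. This gives a basis of $fV$, a subgroup $T$, and elements $X_t\in fRf$.

By Lemma 2, choose homogeneous $u_i\in fRf_i$ and $v_i\in f_iRf$ with $u_iv_i=f$ and $v_iu_i=f_i$. Put $\gamma_i=\deg u_i$. Replacing $(u_i,v_i)$ by $(X_tu_i,\,v_iX_t^{-1})$, with the inverse taken in $fRf$, multiplies $\gamma_i$ by $t$. So we may assume that $(\gamma_1,\dots,\gamma_m)$ is reduced.

Each $v_i$ maps $fV$ isomorphically onto $f_iV$, and $V=\bigoplus_if_iV$. Hence the images under $v_1,\dots,v_m$ of our basis of $fV$ form a basis of $V$. Since $u_jv_j=f$ and $u_jv_c=0$ for $c\ne j$, the operator $v_iX_tu_j$ has matrix $E_{ij}\otimes X_t$ in this basis. Its degree is $\gamma_i^{-1}t\gamma_j$, which is (1). ∎

This completes the proof of the theorem.

## 5. Remarks

**1. The decomposition may be prescribed.** In [BZ] one starts from a given decomposition $R=C\otimes D$. Here $C$ is elementary, the supports of $C$ and $D$ meet only in $e$, and $D$ is a tensor product of algebras generated by homogeneous clock and shift matrices. The commutation factor of such a pair of size $n_i$ is a primitive $n_i$-th root of unity. If $R$ has a graded involution, the first assertion of Lemma 3, applied to $f=E_{11}\otimes I$, gives $n_i\le2$. So the given decomposition is already standard with a reduced tuple, and (b) applies to it.

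**2. Degree and weight differ.** Let $G=\langle g\rangle\times\langle b\rangle\cong\mathbb Z_4\times\mathbb Z_2$, let $a=g^2$ and $T=\langle a,b\rangle$, and take the tuple $(e,g)$. The two terms of
$$\Phi=E_{11}\otimes I+E_{22}\otimes A$$
have different degrees, $e$ and $a$, but both have weight $e$. So $\Phi$ defines a graded involution of $M_4(F)$, although it is not homogeneous for the given grading. This involution sends $I\otimes B$ to $B\oplus(-B)$, so it does not preserve the fine factor.

**3. Antiautomorphisms.** The same proof gives the companion result [BZ, Proposition 1]; compare [BK, Theorem 2.10]. Let $\varphi(X)=\Phi^{-1}X^\top\Phi$ be any graded antiautomorphism with $\varphi^2=\mathrm{id}$ on $R_e$. Section 4, and the proof of (b) before equation (5), never use that $*$ has order two, so they apply to $\varphi$.

Now $\varphi^2$ is conjugation by
$$(\Phi^\top)^{-1}\Phi=\bigoplus_i\varepsilon(t_i)\,(K_i^\top)^{-1}K_{\pi i}\otimes I .$$
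This matrix centralizes $R_e$, so $K_{\pi i}=\delta_iK_i^\top$ for some nonzero scalars $\delta_i$. When $\pi i=i$, this forces $\delta_i=\pm1$. The same choice of $P$ then gives the same block form, satisfying (N2), except that the scalars $\delta_i$ in the paired summands need not be $\pm1$.

## References

[BG] Yu. Bahturin, A. Giambruno, *Group gradings on associative algebras with involution*, Canad. Math. Bull. 51 (2008), 182–194.

[BK] Yu. Bahturin, M. Kochetov, *Classification of group gradings on simple Lie algebras of types A, B, C and D*, J. Algebra 324 (2010), 2971–2989; arXiv:0908.0906.

[BKR] Yu. Bahturin, M. Kochetov, A. Rodrigo-Escudero, *Gradings on classical central simple real Lie algebras*, arXiv:1707.07909.

[BSZ] Yu. Bahturin, S. Sehgal, M. Zaicev, *Group gradings on associative algebras*, J. Algebra 241 (2001), 677–698.

[BShZ] Yu. Bahturin, I. Shestakov, M. Zaicev, *Gradings on simple Jordan and Lie algebras*, J. Algebra 283 (2005), 849–868.

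[BZ] Yu. Bahturin, M. Zaicev, *Involutions on graded matrix algebras*, J. Algebra 315 (2007), 527–540; arXiv:math/0609417.

[Br] M. Brešar, *The Wedderburn–Artin theorem*, arXiv:2405.04588.

[E] A. Elduque, *Fine gradings on simple classical Lie algebras*, J. Algebra 324 (2010), 3532–3571; arXiv:0906.0655.

[EK] A. Elduque, M. Kochetov, *Gradings on Simple Lie Algebras*, Mathematical Surveys and Monographs 189, American Mathematical Society, 2013.

[EKR] A. Elduque, M. Kochetov, A. Rodrigo-Escudero, *Gradings on associative algebras with involution and real forms of classical simple Lie algebras*, arXiv:2105.13666.

[GS] M. S. Garcia, C. F. Sampaio, *On homogeneous involutions on matrix algebras*, arXiv:2601.22049.

[H] R. Hazrat, *Leavitt path algebras are graded von Neumann regular rings*, arXiv:1305.1430.

[RE] A. Rodrigo-Escudero, *Fine gradings and automorphism groups on associative algebras*, arXiv:2007.13426.
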